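# Exact limits on enhancing the nonclassicality of displaced Fock states by photon addition and subtraction

Claude

*Autonomous unpublished manuscript*

## Abstract

Photon addition and subtraction have been reported to boost the nonclassicality of a displaced Fock state $D(\alpha)|n\rangle$, on the evidence of plots for a few parameter values. We determine, for all parameters, how much of a boost is possible. After $k$ additions and any number of subtractions, in any order, the state is never more nonclassical than the Fock state $|n+k\rangle$. This holds for the robustness and relative entropy of nonclassicality, the nonclassical distance, the Wehrl entropy and three entanglement potentials. In particular, subtraction alone never gives a boost. For addition we prove that, for every $n,k\ge1$, the linear entropy potential rises if and only if $|\alpha|^2$ lies below a single threshold. For one added photon the threshold is $(n+1)/(4n)$.

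## 1 Introduction

The displaced Fock state (DFS) and its photon added (PADFS), photon subtracted (PSDFS) and photon added then subtracted (PASDFS) versions are the main subject of Malpani's thesis [1]. Its leading conclusion is that both operations can boost the nonclassicality already present in a DFS. The evidence is the depth of several nonclassicality witnesses. Such depths can change under a displacement, which is a classical operation, so they do not measure an amount of nonclassicality. The thesis does use a measure, the linear entropy potential, but only in its study of hole burning.

Later works expressed this potential as a series for PADFS [2] and PSDFS [3], and plotted it for selected parameters. Ge and Zubairy [4] noted that, in a metrological measure, a single photon added coherent state is less nonclassical than a displaced single photon. The nonclassical distance, robustness and relative entropy are known exactly for Fock states [5–7]. To our knowledge, no sharp bound for the engineered family is known, nor any criterion for enhancement.

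We prove three results.

1. The Fock state $|n+k\rangle$ is a ceiling for the whole family in all the measures of Section 3. It follows that subtraction strictly lowers the nonclassicality of a DFS (Theorem 1 and its corollary).
2. For the overlap with coherent states, the ceiling holds whenever the zeros of the $Q$ function are collinear. This covers heralding at finite reflectivity (Theorem 2).
3. Addition raises the linear entropy potential exactly when the displacement is below a threshold (Theorem 3).

These results do not contradict the witness plots of [1]. They show when the reported boost is a boost in the amount of nonclassicality.

Section 2 introduces the states and Section 3 the measures. Section 4 proves the ceiling, Section 5 proves the threshold, and Section 6 concludes.

## 2 Quantum states of interest

We represent a polynomial state $f(\hat a^\dagger)|0\rangle$ by $f(z)=\sum_m f_mz^m$. Then $\hat a^\dagger=z$, $\hat a=\partial_z$, and

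$$\|f\|^2=\sum_m m!\,|f_m|^2=\int|f(z)|^2e^{-|z|^2}\frac{d^2z}{\pi}.$$

### 2.1 Photon added and subtracted displaced Fock states

Let $\hat O$ be a product, in any order, of $k$ factors $\hat a^\dagger$ and $q$ factors $\hat a$. We study

$$|\psi\rangle\propto\hat O\,D(\alpha)|n\rangle,\qquad \alpha\ne0. \tag{1}$$

This includes PADFS, PSDFS and PASDFS. A phase rotation lets us take $\alpha>0$. Moving $D(\alpha)$ to the left gives $|\psi\rangle\propto D(\alpha)f(\hat a^\dagger)|0\rangle$. Here $f$ is obtained from $z^n$ by applying $z+\alpha$ for each addition and $\partial_z+\alpha$ for each subtraction. Its degree is $d=n+k$.

### 2.2 States with ultra-log-concave photon statistics

A distribution $p_m$ on $\{0,\dots,d\}$ is *ultra-log-concave of order $d$*, written ULC($d$), if $p_m/\binom dm$ is log-concave with no internal zeros. This is a strengthened form of Klyshko's criterion. Let $\mathcal U_d$ be the set of states $D(\alpha)\sum_{m=0}^dc_m|m\rangle$ for which $p_m=|c_m|^2$ is ULC($d$). The phases of the $c_m$ are arbitrary.

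**Lemma 1.** The state (1) belongs to $\mathcal U_{n+k}$.

*Proof.* Both $z+\alpha$ and $\partial_z+\alpha$ preserve the class of polynomials with nonnegative coefficients and only real zeros. For the second operator, apply Rolle's theorem to $e^{\alpha z}f$, which vanishes at $-\infty$. By Newton's inequalities, $f_m/\binom dm$ is log-concave with no internal zeros. Finally,

$$\frac{p_m}{\binom dm}\propto\left(\frac{f_m}{\binom dm}\right)^{2}\frac1{(d-m)!}$$

is a product of log-concave sequences. ∎

The binomial state of [1] with parameter $M$, and its vacuum filtered version, lie in $\mathcal U_M$. Its photon added version lies in $\mathcal U_{M+1}$, since there $p_m/\binom{M+1}m$ is $m^2$ times a geometric sequence.

We use the following known comparison [8, 9], and recall its proof.

**Lemma 2.** If $X$ is ULC($d$) with mean $du$, then $\mathbb E\varphi(X)\le\mathbb E\varphi(\mathrm{Bin}(d,u))$ for every convex $\varphi$.

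*Proof.* Let $b$ be the binomial law, and assume $p\neq b$. The ratio $p_m/b_m$ is log-concave, so $I=\{m:p_m>b_m\}$ is an interval. Choose an affine $\ell$ with $\varphi\le\ell$ on $I$ and $\varphi\ge\ell$ off $I$. Since $p$ and $b$ have the same mass and mean, $\sum(p-b)\varphi=\sum(p-b)(\varphi-\ell)\le0$. ∎

## 3 Measures of nonclassicality

All quantities below are invariant under displacements and phase rotations. We write $\psi=|\psi\rangle\langle\psi|$ and $Q(\beta)=|\langle\beta|\psi\rangle|^2$.

### 3.1 Distance-based measures

Let $\sigma$ range over classical states. The robustness, relative entropy of nonclassicality and nonclassical distance are

$$R=\inf\{\lambda:\psi\le\lambda\sigma\},\qquad N_r=\inf_\sigma D(\psi\|\sigma),\qquad \delta=\inf_\sigma\tfrac12\|\psi-\sigma\|_1 .$$

The geometric measure is $1-F$, where $F=\max_\beta Q(\beta)$. The standard inequalities

$$-\log F\le N_r\le\log R,\qquad 1-F\le\delta\le1-1/R \tag{2}$$

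are all equalities for $|d\rangle$ [5–7], and in that case

$$R=1/F=R_d:=\frac{d!\,e^d}{d^d}.$$

### 3.2 Entanglement potentials

Mix $\psi$ with vacuum on a balanced beam splitter, and let $\rho$ be the state of one output. The logarithmic negativity and entropic potentials [10], and the linear entropy potential, are

$$E_N=2\log\mathrm{Tr}\sqrt\rho,\qquad S=-\mathrm{Tr}\,\rho\log\rho,\qquad \mathcal L=1-P,\quad P=\mathrm{Tr}\,\rho^2 .$$

The Wigner function of $\rho$ is $\frac2\pi Q(\sqrt2\beta)$ [11]. Therefore

$$P=2\int Q^2\,\frac{d^2\beta}{\pi}=\frac{\|f(z/\sqrt2)^2\|^2}{\|f\|^4}. \tag{3}$$

For $|d\rangle$, the state $\rho$ is diagonal with law $\mathrm{Bin}(d,\frac12)$. Its purity is $P_d=\binom{2d}d4^{-d}$, which decreases strictly with $d$.

## 4 Nonclassicality of PADFS, PSDFS and PASDFS: the Fock ceiling

**Theorem 1.** Let $d\ge1$ and $\psi\in\mathcal U_d$.

(a) Each of $R$, $N_r$, $\delta$, $1-F$, $E_N$, $S$ and $\mathcal L$ is at most its value for $|d\rangle$. Equality holds only when $\psi$ is a displaced $|d\rangle$.

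(b) For every continuous convex $\Phi$ on $[0,1]$ with $\Phi(0)=0$,
$$\int\Phi(Q_\psi)\,d^2\beta\ \ge\ \int\Phi(Q_{|d\rangle})\,d^2\beta .$$
In particular, $|d\rangle$ has the largest Wehrl entropy in $\mathcal U_d$.

The proof occupies Sections 4.1–4.3. We remove the displacement and let $X$ be the photon number, with law $p_m$ and mean $\mu=du$. Then $u=1$ only for $|d\rangle$. The vacuum is trivial in (a), so there we assume $u>0$.

### 4.1 Robustness, relative entropy and distance

Let $\sigma$ be the phase-averaged coherent state of intensity $\mu$. By the Cauchy–Schwarz inequality, $\psi\le\langle\psi|\sigma^{-1}|\psi\rangle\,\sigma$. The sequence $m!/\mu^m$ is log-convex and hence convex. Lemma 2 gives

$$R\le e^\mu\,\mathbb E\frac{X!}{\mu^X}\le e^\mu\sum_{m=0}^d\binom dm\frac{(1-u)^{d-m}\,m!}{d^m}=\frac{d!\,e^\mu}{d^d}\sum_{j=0}^d\frac{(d-\mu)^j}{j!}\le R_d .$$

The last inequality is strict if $\mu<d$. The claims for $N_r$, $\delta$ and $F$ follow from (2).

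### 4.2 $Q$ function and linear entropy

Put $r=|\beta|^2$. The angular average of $Q$ is

$$\bar Q(r)=e^{-r}h(r),\qquad h(r)=\sum_m\frac{p_mr^m}{m!}.$$

For $|d\rangle$ it is $Q_d(r)=e^{-r}r^d/d!$. By Jensen's inequality, it suffices to compare $\bar Q$ with $Q_d$.

For $r>0$, the distribution proportional to $p_mr^m/m!$ is ULC($d$). Lemma 2 with $\varphi(m)=m(m-1)$ gives $hh''\le(1-1/d)h'^2$. Thus $G=h^{1/d}$ is concave, a known property of such polynomials [12], and $\bar Q$ is log-concave.

Fix $0<c<\max\bar Q$, and let $I=[r_1,r_2]=\{\bar Q\ge c\}$. Let $\ell$ be the increasing affine function for which $\tilde Q=e^{-r}\ell^d$ equals $c$ at $r_1$ and $r_2$.

We have $G=\ell$ at $r_2$. The same holds at $r_1$, except possibly when $r_1=0$, where $G\ge\ell$. By concavity, $G\ge\ell$ on $I$ and $G\le\ell$ on $[0,\infty)\setminus I$. In either case $\ell(0)\ge0$, so $\tilde Q(r)\propto Q_d(r+\tau)$ for some $\tau\ge0$. Since $\int\bar Q=1$,

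$$\int_I\bar Q\ \ge\ \frac{\int_I\tilde Q}{\int_0^\infty\tilde Q}=\frac{\int_{I+\tau}Q_d}{\int_\tau^\infty Q_d}\ \ge\ \int_{I+\tau}Q_d .$$

The function $Q_d$ takes equal values at the ends of $I+\tau$, so this interval is a superlevel set of $Q_d$.

As $c$ varies, the length of $I$ takes every positive value. Given $0<t<\max Q_d$, choose $c$ so that $I+\tau=\{Q_d\ge t\}$. Then

$$\int(\bar Q-t)_+\ge\int_I(\bar Q-t)\ge\int(Q_d-t)_+ .$$

For larger $t$ the inequality between the outer terms is trivial. Both densities have unit mass, and every convex $\Phi$ with $\Phi(0)=0$ is a monotone limit of linear functions plus positive mixtures of the functions $(\,\cdot-t)_+$. This proves (b).

Taking $\Phi(t)=t^2$ in (3) gives $P\ge P_d$. Equality in Jensen's inequality forces $Q$ to be radial, and hence $\psi$ to be a Fock state $|m\rangle$. Then $P_m=P_d$ forces $m=d$.

### 4.3 Entropy and logarithmic negativity

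The diagonal of $\rho$ is the law of $Y\sim\mathrm{Bin}(X,\frac12)$. If $\varphi$ is convex, so is $m\mapsto\mathbb E\varphi(\mathrm{Bin}(m,\frac12))$, because its second difference is $\frac14\mathbb E\,\Delta^2\varphi(\mathrm{Bin}(m,\frac12))$. By Lemma 2,

$$\mathbb E\varphi(Y)\le\sum_mb_m\varphi(m),\qquad b=\mathrm{Bin}(d,v),\quad v=u/2 .$$

Both $-\log b_m$ and $b_m^{-1/2}$ are convex in $m$. Following the maximum entropy arguments of [9, 13], we obtain

$$S\le-\sum_m\rho_{mm}\log b_m\le H(b),$$

$$\mathrm{Tr}\sqrt\rho\le\sum_m\sqrt{\rho_{mm}}\le\Big(\sum_m\frac{\rho_{mm}}{\sqrt{b_m}}\Big)^{1/2}\Big(\sum_m\sqrt{b_m}\Big)^{1/2}\le\sum_m\sqrt{b_m}.$$

It remains to show that both bounds increase strictly on $0<v\le\frac12$. For the binomial entropy $H(b)$ this is a result of Shepp and Olkin [14].

For the second bound, differentiate and use $m(1-v)b_m=(d-m+1)v\,b_{m-1}$ to get

$$\frac{d}{dv}\sum_m\sqrt{b_m}=\frac{1}{2\sqrt{v(1-v)}}\sum_m\sqrt{b_m}\Big[\sqrt{(d-m)(m+1)}-\sqrt{m(d-m+1)}\Big].$$

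The bracket changes sign under $m\mapsto d-m$ and is positive for $m<d/2$. For such $m$ and $v<\frac12$ we have $b_m>b_{d-m}$. The derivative is therefore positive, which completes the proof of Theorem 1. ∎

### 4.4 Effect of photon addition and subtraction

**Corollary.** Let $n+k\ge1$ and $k+q\ge1$. The state (1) is strictly less nonclassical than $|n+k\rangle$ in each measure of Theorem 1(a). In particular, for $n,q\ge1$, the state $\hat a^qD(\alpha)|n\rangle$ is strictly less nonclassical than $D(\alpha)|n\rangle$.

*Proof.* Apply Lemma 1 and Theorem 1. The coefficient of $z^{d-1}$ in $f$ is positive, so $\mu<d$. ∎

The ceiling is approached as $\alpha\to0$ when $q=0$, and as $\alpha\to\infty$ when $k=0$. It is therefore sharp for both PADFS and PSDFS. The potential of a PSDFS can grow with $q$ over some range, as plotted in [3], but it never returns to its value at $q=0$.

The ceiling is not a consequence of the degree alone. Three subtractions, each displaced in a different direction, implement $\hat a^3+\gamma^3$ and turn $|3\rangle$ into $f=z^3+c$. By (3),

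$$P=\frac{45/4+3|c|^2+|c|^4}{(6+|c|^2)^2}.$$

At $|c|^2=\frac12$ this equals $\frac4{13}$, which is less than $P_3=\frac5{16}$. Thus subtraction can give a boost if displacements are inserted between the operations.

### 4.5 Collinear zeros and finite reflectivity

Heralding at finite reflectivity or gain inserts factors $t^{\hat a^\dagger\hat a}$, with $0<t<1$, into $\hat O$. The Bargmann function of the state remains a real-rooted polynomial of degree $n+k$ times a real exponential. However, the polynomial $f$ can now have zeros of both signs, so Lemma 1 need not apply. The ceiling for $F$ survives in a more general form.

**Theorem 2.** If $f$ has degree $d\ge1$ and its zeros lie on any straight line, then $F\ge1/R_d$. Equality holds only for $f\propto z^d$.

*Proof.* Let the zeros be $t_1,\dots,t_d$. After a rotation, the line is $\mathrm{Im}\,z=-b$ with $b\ge0$. Reflection in this line preserves $|f|$, so $|f|^2e^{-|z|^2}$ has a global maximum at a point $z_0$ with $y_0=\mathrm{Im}\,z_0\ge-b$.

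Put $w_j=|z_0-t_j|^{-2}$ and $W=\sum_jw_j$. Stationarity at $z_0$ reads

$$\sum_jw_j(z_0-t_j)=z_0,$$

and its imaginary part is $W(y_0+b)=y_0$. If $y_0>-b$, this gives $W\le1$. If $y_0=-b$, then $y_0=b=0$. The second derivative of $\log|f|^2-|z|^2$ in the imaginary direction is then $2W-2\le0$, so again $W\le1$.

Set $\tau=d-|z_0|^2$. Expanding about $z_0$ gives

$$\sum_jw_j|z-t_j|^2=|z|^2+\tau-(1-W)|z-z_0|^2\le|z|^2+\tau .$$

Taking $z=0$ shows that $\tau\ge0$. By the arithmetic–geometric mean inequality, $|f(z)/f(z_0)|^2\le\big((|z|^2+\tau)/d\big)^d$. Integration yields

$$\|f\|^2\le|f(z_0)|^2\,\frac{e^\tau}{d^d}\int_\tau^\infty r^de^{-r}\,dr\le R_d\,|f(z_0)|^2e^{-|z_0|^2}.$$

Equality requires $\tau=0$, which forces $\sum_jw_j|t_j|^2=0$. ∎

This use of the mean inequality resembles Gurvits's proof of the van der Waerden bound [12].

## 5 Linear entropy of PADFS: when addition gives a boost

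For $n=0$ the initial state is classical, and addition always helps. For $n\ge1$ the answer depends on the displacement.

**Theorem 3.** For all $n,k\ge1$ there is a number $x_{n,k}>0$ such that

$$\mathcal L\big(\hat a^{\dagger k}D(\alpha)|n\rangle\big)-\mathcal L\big(D(\alpha)|n\rangle\big)$$

has the sign of $x_{n,k}-|\alpha|^2$, where the first state is understood to be normalized. The threshold is the unique positive root of the polynomial (4) below. Moreover,

$$x_{n,1}=\frac{n+1}{4n},\qquad x_{n,k}<\frac1k\ \ \text{for }k\le n,\qquad \lim_{n\to\infty}x_{n,k}=\frac1{4k}.$$

### 5.1 Reduction to a polynomial

Here $f=z^n(z+\alpha)^k$. Put $x=\alpha^2$ and $d=n+k$, and define

$$g_t(s)=2^{-t}\binom{t}{\frac{t+s}2},\qquad H_l(s)=\binom k{\frac{l+s}2}\binom k{\frac{l-s}2}\Big/\binom{2k}l .$$

The function $H_l$ is the law of $\epsilon_1+\dots+\epsilon_l$ in a uniformly random arrangement of $k$ plus signs and $k$ minus signs. In particular $H_l=H_{2k-l}$.

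Since $\|f\|^2=\sum_i\binom ki^2(d-i)!\,x^i$, expanding the two norms in (3) gives

$$\|f(z/\sqrt2)^2\|^2=\sum_{l=0}^{2k}B_lx^l,\qquad \|f\|^4=\sum_{l=0}^{2k}B_lT_lx^l,$$

where

$$B_l=\binom{2k}l^2\frac{(2d-l)!}{2^{2d-l}},\qquad T_l=\sum_s\frac{H_l(s)^2}{g_{2d-l}(s)} .$$

Note that $T_0=1/P_d$, $T_1=T_0/2$ and $T_{2k}=1/P_n$. The difference in Theorem 3 has the sign of $1/P-1/P_n$, which is the sign of

$$\sum_{l=0}^{2k-1}B_l\,(T_l-T_{2k})\,x^l. \tag{4}$$

We show that the coefficients of (4) change sign exactly once. Throughout, $j=2k-l$.

### 5.2 The high coefficients are negative

**Lemma 3.** If $j=1$, or if $1\le j\le6(l-1)$, then $T_l<T_{2k}$.

*Proof.* Put $i=(j+s)/2$ and $i'=(j-s)/2$. In terms of rising factorials,

$$\frac{T_l}{T_{2k}}=\sum_sH_j(s)^2\,\frac{2^j(n+1)_i(n+1)_{i'}}{(2n+1)_j}.$$

Distribute $2^j$ among the $j$ numerator factors and sort them in increasing order. The fraction becomes $\prod_{m=1}^j\frac{2n+2a_m}{2n+m}$ with $2a_m\ge m$, so it is nonincreasing in $n$. At $n=1$ it equals

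$$\frac{2(i+1)(i'+1)}{(j+1)(j+2)\,g_j(s)}\le\frac{j+2}{2(j+1)\,g_j(s)} .$$

The vector $(\epsilon_1,\dots,\epsilon_j)$ has density $H_j/g_j$ with respect to the uniform law on $\{\pm1\}^j$. The coefficients of $(1-y^2)^k$ show that a product of $2m$ distinct signs has mean $(-1)^m\binom km/\binom{2k}{2m}$, and that odd products have mean zero. Parseval's identity on the cube gives

$$\sum_s\frac{H_j(s)^2}{g_j(s)}=\sum_m\binom j{2m}\frac{\binom km^2}{\binom{2k}{2m}^2}=\sum_{m\le j/2}P_m\prod_{a=0}^{m-1}\frac{(j-2a)(j-1-2a)}{(2k-1-2a)^2}.$$

Since $j\le2k-1$, each factor in the product is at most $\xi=j(j-1)/(2k-1)^2$. The sum is therefore at most $\sum_mP_m\xi^m=(1-\xi)^{-1/2}$.

Either $j=1$ or $2k-1=j+l-1\ge7j/6$. In both cases $\xi\le\frac{36}{49}(1-\frac1j)$. Hence

$$1-\xi\ge\frac{13}{49}+\frac{36}{49j}>\frac14+\frac5{8(j+1)}\ge\Big(\frac{j+2}{2(j+1)}\Big)^2,$$

which gives $T_l/T_{2k}<1$. ∎

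### 5.3 The low coefficients are ordered

**Lemma 4.** If $j\ge\max(3,\,6l+2)$, then $T_{l+1}\le T_l$.

*Proof.* Put $m=l+1$ and $t=2d-l$, so that $t>j\ge2m$. Let $\tau_l(s)=H_l(s)^2/g_{2d-l}(s)$, which is even in $s$. For $s=-m,-m+2,\dots,m$, the definitions give

$$\frac{H_l(s-1)}{H_m(s)}=\Big(1+\frac sm\Big)\frac{j}{j+1-s},\qquad \frac{g_{t-1}(s)}{g_t(s-1)}=\frac{t+1-s}t .$$

Therefore $\tau_l(s-1)=\tau_m(s)\,(1+s/m)^2\,\kappa(s-1)$, where

$$\kappa(w)=\frac{1-w/t}{(1-w/j)^2}=\frac{j/t}{1-w/j}+\frac{1-j/t}{(1-w/j)^2}.$$

The function $\kappa$ is convex for $w<j$. Its tangent at zero gives $\kappa(w)\ge1+\gamma w$, with $\gamma=2/j-1/t\in(0,2/j)$.

Since $\tau_l$ is even, inserting a weight $1-\gamma w/(1-\gamma)$ does not change its sum. Setting $w=s-1$,

$$T_l=\sum_s\frac{1-\gamma s}{1-\gamma}\,\tau_l(s-1).$$

These weights are nonnegative because $\gamma m<1$. With $\eta=\gamma^2/(1-\gamma)$, the tangent bound gives

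$$T_l\ge\sum_s\tau_m(s)\Big(1+\frac sm\Big)^2\big[1-\eta\,s(s-1)\big].$$

Only the even part of the factor multiplying $\tau_m$ contributes. For $|s|\le m$ this even part satisfies

$$1+\frac{s^2}{m^2}-\eta s^2\Big(1+\frac{s^2}{m^2}-\frac2m\Big)\ge1+\frac{s^2}{m^2}\big[1-2\eta\,l(l+1)\big].$$

Finally, $\eta\le4/(j(j-2))$ and $j(j-2)\ge6l(6l+2)\ge8l(l+1)$. The last bracket is thus nonnegative, and $T_l\ge T_m$. ∎

### 5.4 The threshold

*Proof of Theorem 3.* The indices covered by Lemma 3 form a final segment $\{l_*,\dots,2k-1\}$ with $l_*\ge1$. If $l+1<l_*$, then $j-1\ge2$ and $j-1>6l$, so Lemma 4 applies to $l$. Hence

$$T_0\ge\dots\ge T_{l_*-1},\qquad T_0>T_{2k},\qquad T_l<T_{2k}\ \ \text{for }l_*\le l<2k .$$

The coefficients of (4) therefore change sign exactly once, from positive to negative. By Descartes' rule, (4) has exactly one positive root. It is positive before this root and negative after it.

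For the estimates, put $\lambda=P_n/P_d$ and note that $B_1/B_0=4k^2/d$. If $\lambda<2$, then $T_1<T_{2k}$, so all nonconstant coefficients of (4) are negative. Keeping only the first two terms gives

$$x_{n,k}\le\frac d{2k^2}\,\frac{\lambda-1}{2-\lambda}. \tag{5}$$

For $k=1$ this is an equality, and $\lambda=(2n+2)/(2n+1)$ gives $x_{n,1}=(n+1)/(4n)$.

Since $mP_m^2$ increases with $m$, we have $\lambda\le y:=\sqrt{d/n}$. If $k\le n$, then $y\le\sqrt2$, and (5) gives

$$k\,x_{n,k}\le\frac{y^2}{2(y+1)(2-y)}\le\frac1{\sqrt2}<1 .$$

For fixed $k$ and $n\to\infty$, we have $B_l/B_0=O(n^{-l})$, $T_l/T_0=O(1)$ and $\lambda=1+k/(2n)+O(n^{-2})$. So $n/(B_0T_0)$ times the polynomial (4) converges to $k/2-2k^2x$, whose root is $1/(4k)$. ∎

For example, at $\alpha=1$, a value used in [1], adding one photon lowers the linear entropy potential of every DFS with $n\ge1$.

### 5.5 Large displacement

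For a bright DFS, every sequence of operations lowers the potential.

**Proposition.** For $n\ge1$ and fixed $\hat O$, the state (1) satisfies

$$\mathcal L(\psi)=\mathcal L(|n\rangle)-\frac{2n(k+q)^2P_n}{|\alpha|^2}+O(|\alpha|^{-3}).$$

*Proof.* Up to normalization,

$$D(-\alpha)|\psi\rangle=|n\rangle+\alpha^{-1}(k\hat a^\dagger+q\hat a)|n\rangle+O(\alpha^{-2}).$$

A further displacement $D(-k/\alpha)$ turns this into $z^n+bz^{n-1}+O(\alpha^{-2})$, with $b=n(k+q)/\alpha$.

The purity $P$ is a smooth function of the state, and by (3) it is stationary at $z^n$. The remainder therefore changes $P$ by $O(\alpha^{-3})$. For $z^n+bz^{n-1}$, formula (3) gives $P=P_n\big(1+2b^2/n+O(b^4)\big)$. ∎

## 6 Conclusions and scope for future work

### 6.1 Conclusions

1. No sequence of $k$ additions and any number of subtractions takes $D(\alpha)|n\rangle$ beyond $|n+k\rangle$ in the measures of Theorem 1. The same theorem bounds the binomial state and both of its hole-burnt versions.
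2. Subtraction alone strictly lowers the nonclassicality of a DFS in every measure of Theorem 1(a), although it can deepen a witness.
3. Addition raises the linear entropy potential if and only if $|\alpha|^2<x_{n,k}$. For $k\le n$, this requires a displacement carrying fewer than $1/k$ photons.
4. For the overlap with coherent states, the ceiling needs only collinear zeros, and so it holds at finite reflectivity.

### 6.2 Scope for future work

Three questions remain open.

1. Do the bounds on robustness and entanglement extend to all collinear zero sets?
2. Does the Fock ceiling hold for the Wigner negativity, which our methods do not treat?
3. Theorem 3 concerns addition alone and the linear entropy potential. Is there also a single threshold for other measures, or for mixed sequences of operations?
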